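\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,fullpage}

\newtheorem*{thm}{Informal Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\newcommand{\arr}[1]{\xrightarrow{\;#1\;}}
\newcommand{\restate}[2]{\medskip\noindent{\bf #1 (restated).} {\sl #2}\medskip}

\title{Monochromatic symmetric differences and\\ the coloring version of Alon's question on graph-codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

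\begin{document}
\maketitle

\begin{abstract}
A family of graphs on $n$ labeled vertices is an $H$-code if no two of its members have a copy of $H$ as their symmetric difference. If $H$ has an odd number of edges, then two $H$-codes suffice to cover all graphs. Alon asked whether, for every $H$ with an even number of edges, the density of an $H$-code must tend to zero.

We settle the coloring version of this question: for every such $H$, the number of $H$-codes needed to cover all graphs on $n$ vertices tends to infinity. For general $H$, and already for $H=K_4$, this was previously known only for covers by cosets of linear codes. The case of $K_4$ follows from a recurrence theorem that holds for arbitrary maps into an arbitrary Abelian group. The density question itself remains open.
\end{abstract}

\noindent{\sc Keywords:} graph-codes, chromatic recurrence, Cayley graphs, idempotent ultrafilters.

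\tableofcontents

\section{Introduction}\label{sec:intro}

Many problems in Ramsey theory and coding theory ask which differences must occur between two members of a large set, or between two members of the same color class. In the theory of graph-codes, developed by Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi~\cite{AGKMS} and by Alon~\cite{Alon}, the objects are the graphs on $\{1,\ldots,n\}$, and the difference of two graphs is the symmetric difference of their edge sets. Fix a graph $H$ with at least one edge. A family of graphs is an \emph{$H$-code} if no difference of two of its members is a copy of $H$, isolated vertices being ignored.

There are two basic parameters. One is the largest density $d_H(n)$ of an $H$-code. The other is the least number $\chi_H(n)$ of $H$-codes that cover all graphs. They are the independence ratio and the chromatic number of the Cayley graph generated by the copies of $H$, and
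\begin{equation}\label{eq:dchi}
d_H(n)\ge 1/\chi_H(n).
\end{equation}
If $H$ has an odd number of edges, then coloring each graph by the parity of its number of edges gives $\chi_H(n)\le 2$. Alon~\cite[Question 1.1]{Alon} asked whether parity is the only source of dense codes, that is, whether $d_H(n)\to 0$ whenever $H$ has an even number of edges. By~\eqref{eq:dchi}, a positive answer requires that $\chi_H(n)\to\infty$. We call this weaker assertion the coloring version of the question. All the lower bounds for $d_H(n)$ in~\cite{Alon} come from colorings through~\eqref{eq:dchi}.

The question is known to have a positive answer for special graphs. Alon proved this for graphs obtained by gluing two copies of a graph along an independent set, and Conlon, Lee and Versteegen~\cite{CLV} proved it for positive graphs. Bshouty~\cite{Bshouty} recently obtained sharp bounds for complete bipartite graphs. For arbitrary $H$, vanishing density has been proved only for \emph{linear} codes, which are closed under symmetric difference~\cite{Alon,Versteegen}. The graph $K_4$ is singled out as an open case in~\cite{Alon,Versteegen}, and again in the recent work of de Rancourt, Dodos and Tyros~\cite{RDT} on the uniformity of extremal codes. To our knowledge, it was not known whether a bounded number of $K_4$-codes can cover all graphs.

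We prove the coloring version for every $H$, with no assumption on the structure of the colors.

\begin{thm}[Theorem~\ref{thm:graphs}]
Let $H$ have an even number of edges, and let $n$ be large in terms of $H$ and $r$. In every coloring of the graphs on $\{1,\ldots,n\}$ with $r$ colors, some two graphs of the same color differ by a copy of $H$.
\end{thm}

The polynomial Hales--Jewett theorem of Bergelson and Leibman~\cite{BL} implies that some two graphs of the same color differ by a clique. The density form of that statement was proposed by Gowers~\cite{Gowers} and is one of the motivations for~\cite{Alon}. There the size of the clique depends on the coloring. In our theorem the difference is fixed in advance. For $H=K_4$, only six edges may be changed, however many colors are used.

The central case is indeed $K_4$. The clique on $a,b,u,v$ consists of the edge $ab$, the edge $uv$, and two stars, one joining $u$ to $\{a,b\}$ and the other joining $v$ to $\{a,b\}$. Our proof uses nothing about graphs beyond this description. It gives the following statement, which is our main technical result.

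\begin{thm}[Theorem~\ref{thm:main}]
Let $\Gamma$ be an Abelian group, and let $f:\N^2\to\Gamma$ and $g:\N^3\to\Gamma$ be arbitrary maps. In every finite coloring of $\Gamma$, some two elements of the same color differ by
$$
f(u,v)-f(a,b)+g(a,b,u)-g(a,b,v)
$$
for some $a<b<u<v$.
\end{thm}

If the coloring is a homomorphism to a finite group, this is immediate from Ramsey's theorem. One passes to an infinite set on which the colors of $f$ and $g$ are constant, and the four terms cancel in pairs. For a general coloring, the effect of adding a term depends on the point to which it is added, so the two cancellations cannot be arranged separately. We carry them out instead in a non-commutative group that lies inside the Stone--\v{C}ech compactification of $\Gamma$. Taking inverses in this group produces a single pair of limit points which can be approximated by pairs with difference $f(u,v)+w(u)-w(v)$, for \emph{every} sequence $w$. We may therefore choose $a,b$ first and only then set $w=g(a,b,\cdot)$.

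The group in question is a classical object of topological dynamics, due to Ellis~\cite{Ellis}. For the use of idempotents of compact semigroups in Ramsey theory, see Furstenberg and Katznelson~\cite{FK} and the book of Hindman and Strauss~\cite{HS}. Versteegen~\cite{Versteegen} showed, using dependent random choice, that $K_4$ is the hardest case for linear codes. We need a reduction of the same kind for arbitrary colorings, and we obtain it from a second cancellation in the same group.

\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:results} contains the precise statements of our results and of the earlier ones that are closest to them. In Section~\ref{sec:ultra} we recall the facts about ultrafilters that we need and define limit differences. Section~\ref{sec:cancel} contains the two cancellation lemmas and the reduction step for graphs. The main theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:summary} lists what is left open.

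\section{Definitions and notation}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The symmetric difference of two sets is denoted by $+$. For a set $V$, let $\G(V)$ be the collection of finite sets of unordered pairs from $V$. We regard its members as graphs on $V$. Under $+$ it is a vector space over $\F_2$, and the single edges form a basis. For $v\in V$ and a finite set $W\subseteq V$, the star from $v$ to $W$ is
$$
v\otimes W:=\bigl\{\{v,w\}: w\in W\setminus\{v\}\bigr\}.
$$
It satisfies $v\otimes(W+W')=v\otimes W+v\otimes W'$.

The letter $H$ denotes a graph with a specified finite vertex set $V(H)$, in which isolated vertices are allowed. A \emph{copy} of $H$ in $\G(V)$ is the image $\varphi(H)$ of its edge set under an injection $\varphi:V(H)\to V$.

\begin{definition}[Monochromatic difference]
An \emph{$r$-coloring} of an Abelian group $\Gamma$ is any map $c:\Gamma\to[r]$. An element $h\in\Gamma$ is a \emph{monochromatic difference} of $c$ if $c(z)=c(z+h)$ for some $z\in\Gamma$.
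\end{definition}

\begin{definition}[Recurrent graph]
A graph $H$ is \emph{recurrent} if, for every $r$, every $r$-coloring of $\G(\N)$ has a copy of $H$ as a monochromatic difference.
\end{definition}

A graph with no edges is trivially recurrent. The usual compactness argument relates recurrence to the finite problem.

\begin{observation}\label{obs:compact}
A graph $H$ is recurrent if and only if for every $r$ there is an $n$ such that every $r$-coloring of $\G([n])$ has a copy of $H$ as a monochromatic difference. If $H$ has an edge, this is equivalent to $\chi_H(n)\to\infty$.
\end{observation}

\begin{proof}
The finite statement implies recurrence by restriction. Conversely, suppose that for some $r$ and every $n$ there is an $r$-coloring $c_n$ of $\G([n])$ with no such difference. Since $\G(\N)$ is countable, a subsequence of the $c_n$ converges pointwise to an $r$-coloring of $\G(\N)$, and this coloring has no such difference either. The last assertion holds because the finite statement for $n$ implies it for all larger $n$.
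\end{proof}

\section{Codes and recurrent graphs}\label{sec:results}

We first record two earlier results. The first places a restriction on the graph, and the second on the code.

\begin{proposition}[Alon~\cite{Alon}]\label{prop:alon}
Let $H$ be a graph with at least one edge, obtained from two copies of a graph by identifying the corresponding vertices of an independent set. Then $d_H(n)=O(1/n)$.
\end{proposition}

\begin{theorem}[Versteegen~\cite{Versteegen}]\label{thm:linear}
If $H$ has a positive even number of edges, then every linear $H$-code in $\G([n])$ has density $O(1/\log n)$.
\end{theorem}

Proposition~\ref{prop:alon} is proved by finding large cliques in the Cayley graph. That approach is not available for $K_4$, because the sum of two copies of $K_4$ has $0$, $6$, $10$ or $12$ edges and is never a copy of $K_4$. (In the case of $6$ edges it is a copy of $K_{2,3}$.) Theorem~\ref{thm:linear} is proved by coloring each edge with its syndrome, and this has no counterpart for a non-linear code.

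The following theorem determines all recurrent graphs.

\begin{theorem}\label{thm:graphs}
A graph is recurrent if and only if it has an even number of edges. Thus $\chi_H(n)\to\infty$ for every $H$ with a positive even number of edges.
\end{theorem}

Alon's question is also stated in~\cite{Alon} for a collection of forbidden differences. For any fixed collection of nonempty graphs, Theorem~\ref{thm:graphs} shows that the chromatic number of the corresponding Cayley graph is at most $2$ if all of them have an odd number of edges, and tends to infinity otherwise. It also gives information about a single code.

\begin{corollary}\label{cor:cover}
Let $H$ have a positive even number of edges. For every $r$ there is an $m$ such that, if $n\ge m$ and $\A\subseteq\G([n])$ is an $H$-code, then no $r$ translates of $\A$ cover a coset of $\G([m])$.
\end{corollary}

\begin{proof}
Choose $m$ with $\chi_H(m)>r$. Translates and subsets of $H$-codes are $H$-codes. Hence a cover of a coset, translated back to $\G([m])$, would give $\chi_H(m)\le r$.
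\end{proof}

A linear code of density at least $1/r$ has at most $r$ cosets, and they cover everything. So Corollary~\ref{cor:cover} contains the qualitative part of Theorem~\ref{thm:linear}.

We deduce Theorem~\ref{thm:graphs} from the next theorem, in which nothing is assumed about the maps $f$ and $g$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be an Abelian group, let $f:\N^2\to\Gamma$ and $g:\N^3\to\Gamma$, and let $c:\Gamma\to[r]$. Then there are $z\in\Gamma$ and $a<b<u<v$ in $\N$ such that
$$
c\bigl(z+f(a,b)\bigr)=c\bigl(z+f(u,v)+g(a,b,u)-g(a,b,v)\bigr).
$$
\end{theorem}

\section{Ultrafilters and limit differences}\label{sec:ultra}

In this section $\Gamma$ is an Abelian group with the discrete topology. We first recall the algebra of its compactification. We then define what it means for two points of the compactification to differ by a given pattern, and establish four rules for working with this relation.

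\subsection{The group of a minimal idempotent}

Let $\beta\Gamma$ be the Stone--\v{C}ech compactification of $\Gamma$. It is a compact Hausdorff space in which $\Gamma$ is dense. Every coloring $c:\Gamma\to[r]$ has a unique continuous extension to $\beta\Gamma$, which we also call $c$. The color classes of the extension are open. The only further result that we quote is the following.

\begin{theorem}[{\cite[Chapters 2 and 4]{HS}}]\label{thm:semigroup}
The group operation of $\Gamma$ extends to an associative operation $(y,p)\mapsto yp$ on $\beta\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] For every $p\in\beta\Gamma$, the map $y\mapsto yp$ is continuous.
\item[(ii)] For every $h\in\Gamma$, the map $y\mapsto hy$ is continuous.
\item[(iii)] There is $q\in\beta\Gamma$ such that $qq=q$ and $\Q:=\{qyq: y\in\beta\Gamma\}$ is a group with identity $q$.
\end{enumerate}
\end{theorem}

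Any minimal idempotent can serve as $q$, and we fix one. The extended operation is in general not commutative, which is why we write it as a product. Thus $hh'=h+h'$ for $h,h'\in\Gamma$. The notation $p^{-1}$ always refers to the inverse in $\Q$.

We also fix a non-principal ultrafilter on $\N$. For a sequence $(y_v)_{v\in\N}$ in a compact Hausdorff space, $\lim_v y_v$ denotes its limit along this ultrafilter. The limit always exists, commutes with continuous maps, and belongs to every closed set that contains all but finitely many terms. To a sequence $s:\N\to\Gamma$ we associate the element
\begin{equation}\label{eq:bracket}
\langle s\rangle:=q\,\bigl(\lim_v s(v)\bigr)\,q\ \in\ \Q .
\end{equation}
If $p\in\Q$, then $p=qp$, and so Theorem~\ref{thm:semigroup}(i) gives
\begin{equation}\label{eq:pullout}
q\,\lim_u\bigl(s(u)\,p\bigr)=q\,\bigl(\lim_u s(u)\bigr)\,p=\langle s\rangle\, p .
\end{equation}

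\subsection{Limit differences}

\begin{definition}[Limit difference]\label{def:arrow}
Let $k\in\{1,2\}$ and $D:\N^k\to\Gamma$. For $m\in\N$, let $R_m(D)$ be the closure in $\beta\Gamma\times\beta\Gamma$ of the set
$$
\bigl\{\bigl(z,\ z+D(v_1,\ldots,v_k)\bigr)\ :\ z\in\Gamma,\ m<v_1<\cdots<v_k\bigr\}.
$$
We write $y\arr{D}y'$ if $(y,y')\in R_m(D)$ for every $m$.
\end{definition}

In other words, every neighborhood of $(y,y')$ contains a pair of elements of $\Gamma$ whose difference is a value of $D$ at arbitrarily large increasing arguments. For $h\in\Gamma$, we write $D+h$ for the map obtained by adding the constant $h$ to $D$.

\begin{lemma}\label{lem:rules}
Limit differences satisfy the following rules.
\begin{enumerate}
\item[(a)] If $y\arr{D}y'$ and $h,h'\in\Gamma$, then $hy\arr{D+h'-h}h'y'$.
\item[(b)] If $y\arr{D}y'$ and $p\in\beta\Gamma$, then $py\arr{D}py'$ and $yp\arr{D}y'p$.
\item[(c)] For all $s,s':\N\to\Gamma$ we have $\langle s\rangle\arr{s'-s}\langle s'\rangle$.
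\item[(d)] Let $D:\N^2\to\Gamma$. If $y_u\arr{D(u,\cdot)}y'_u$ for every $u\in\N$, then $\lim_u y_u\arr{D}\lim_u y'_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m\in\N$.

(a) The map $(y,y')\mapsto(hy,h'y')$ is continuous by Theorem~\ref{thm:semigroup}(ii). It sends the pairs that define $R_m(D)$ to pairs that define $R_m(D+h'-h)$, and hence sends the first closure into the second.

(b) By (a), we have $(py,py')\in R_m(D)$ for every $p\in\Gamma$. This pair depends continuously on $p$ by Theorem~\ref{thm:semigroup}(i). As $\Gamma$ is dense and $R_m(D)$ is closed, the same holds for every $p\in\beta\Gamma$.

For multiplication on the right, let $(z,z')$ be one of the pairs that define $R_m(D)$. If $p\in\Gamma$, then $(zp,z'p)$ is another such pair. By Theorem~\ref{thm:semigroup}(ii) and density, $(zp,z'p)\in R_m(D)$ for every $p\in\beta\Gamma$. For fixed $p$, the map $(y,y')\mapsto(yp,y'p)$ is continuous by Theorem~\ref{thm:semigroup}(i). It therefore sends all of $R_m(D)$ into $R_m(D)$.

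(c) For $v>m$ the pair $(s(v),s'(v))$ lies in $R_m(s'-s)$. Hence $\lim_v s(v)\arr{s'-s}\lim_v s'(v)$. Now multiply by $q$ on the left and on the right, using (b).

(d) For $u>m$ we have $(y_u,y'_u)\in R_u(D(u,\cdot))\subseteq R_m(D)$, and $R_m(D)$ is closed.
\end{proof}

\section{Cancellation}\label{sec:cancel}

The map $s\mapsto\langle s\rangle$ need not be a homomorphism, so one cannot compute with these elements term by term. Each of them does have an inverse, and this is enough for the two lemmas below. Their proofs are in Section~\ref{sec:cancelproofs}.

The first lemma says that a term of the form $w(u)-w(v)$ can be absorbed. The point is that $\theta$ does not depend on $w$.

\begin{lemma}\label{lem:absorb}
For every $f:\N^2\to\Gamma$ there is $\theta\in\Q$ such that, for every $w:\N\to\Gamma$,
$$
q\arr{D_w}\theta,\qquad\text{where}\quad D_w(u,v):=f(u,v)+w(u)-w(v).
$$
\end{lemma}

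\begin{example}
It is essential that the pairs which approximate $(q,\theta)$ are allowed to depend on $w$. Take $\Gamma=\G(\N)$. Define the \emph{type} of a vertex $v>3$ in a graph to be its set of neighbors in $\{1,2,3\}$. Color a graph by recording, for each nonempty type, the number of vertices of that type modulo $3$.

Let $W\subseteq\{1,2,3\}$ be nonempty, and let $u,v>3$ be distinct. Adding $u\otimes W+v\otimes W$ changes each count by at most $2$. It therefore preserves the color only if it exchanges the types of $u$ and $v$, that is, only if these types differ by $W$. Hence no single choice of a graph and of $u,v$ works for two different sets $W$.
\end{example}

The second lemma says that a change made at one argument can be divided between two arguments.

\begin{lemma}\label{lem:split}
For all $s,s',s'':\N\to\Gamma$,
$$
\langle s\rangle\arr{D}\langle s''\rangle,\qquad\text{where}\quad D(u,v):=s'(u)-s(u)+s''(v)-s'(v).
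$$
\end{lemma}

We use Lemma~\ref{lem:split} to split a vertex of a recurrent graph into two. Let $x,x'$ be distinct non-adjacent vertices of $H$, with neighborhoods $N_1,N_2$, and write
$$
H=H_0+x\otimes N_1+x'\otimes N_2,
$$
where $H_0$ consists of the edges that avoid $x$ and $x'$. The \emph{fold} of $H$ at $x,x'$ is the graph
\begin{equation}\label{eq:fold}
H':=H_0+x\otimes(N_1+N_2)
\end{equation}
on the vertex set $V(H)\setminus\{x'\}$. It has $2|N_1\cap N_2|$ fewer edges than $H$.

\begin{proposition}[Unfolding]\label{prop:unfold}
If a fold of $H$ is recurrent, then $H$ is recurrent.
\end{proposition}

The proof adds auxiliary vertices one at a time, by means of the following claim.

\begin{claim}\label{claim:vertex}
Let $V\supseteq\N$, let $t\notin V$, and let $c$ be an $r$-coloring of $\G(V)$. There is an $r$-coloring $c^+$ of $\G(V\cup\{t\})$ with the following property. Suppose that $F\in\G(V)$, that $W_1,W_2\subseteq V$ are finite, and that $F+t\otimes(W_1+W_2)$ is a monochromatic difference of $c^+$. Then for every $m$ there are $m<u<v$ in $\N$ such that
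$$
F+u\otimes W_1+v\otimes W_2
$$
is a monochromatic difference of $c$.
\end{claim}

\begin{proof}
Take $\Gamma=\G(V)$. For a finite set $W\subseteq V$, define $s_W:\N\to\Gamma$ by $s_W(v)=v\otimes W$. Every member of $\G(V\cup\{t\})$ can be written in a unique way as $G+t\otimes W$, with $G\in\Gamma$ and $W\subseteq V$ finite. Using the extension of $c$ to $\beta\Gamma$, set
$$
c^+(G+t\otimes W):=c\bigl(G\,\langle s_W\rangle\bigr).
$$
The hypothesis says that for some $G$ and $W$, with $W':=W+W_1$ and $W'':=W'+W_2$,
$$
c\bigl(G\,\langle s_W\rangle\bigr)=c\bigl((G+F)\,\langle s_{W''}\rangle\bigr).
$$
By Theorem~\ref{thm:semigroup}(ii), the set $O:=\{(y,y'): c(Gy)=c((G+F)y')\}$ is open, and it contains $(\langle s_W\rangle,\langle s_{W''}\rangle)$. Apply Lemma~\ref{lem:split} to $s_W,s_{W'},s_{W''}$. Here $D(u,v)=u\otimes W_1+v\otimes W_2$, so there are $z\in\Gamma$ and $m<u<v$ with $(z,z+D(u,v))\in O$. This means that
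$$
c(G+z)=c(G+z+F+u\otimes W_1+v\otimes W_2),
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unfold}]
Suppose that the graph $H'$ in~\eqref{eq:fold} is recurrent, and let $c_0$ be an $r$-coloring of $\G(\N)$. By Observation~\ref{obs:compact}, there is $k$ such that every $r$-coloring of the graphs on a set of $k$ vertices has a copy of $H'$ as a monochromatic difference. Take new vertices $t_1,\ldots,t_k$, and put $V_j:=\N\cup\{t_1,\ldots,t_j\}$ for $0\le j\le k$. Claim~\ref{claim:vertex} gives $r$-colorings $c_j:=c_{j-1}^+$ of $\G(V_j)$ for $1\le j\le k$.

Restrict $c_k$ to the graphs on $\{t_1,\ldots,t_k\}$. We obtain an injection $\varphi:V(H')\to\{t_1,\ldots,t_k\}$ such that $\varphi(H')$ is a monochromatic difference of $c_k$. Let $\varphi(x)=t_i$. We remove the vertices $t_k,t_{k-1},\ldots,t_1$ in this order. After $t_j$ has been removed, we will have a monochromatic difference of $c_{j-1}$ in $\G(V_{j-1})$. For $j>i$ it will be a copy of $H'$ in which $x$ is still mapped to $t_i$, and for $j\le i$ it will be a copy of $H$. At each step we apply Claim~\ref{claim:vertex} with $m$ larger than every integer in the image of the current injection.

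Suppose that $j\ne i$. Write the current copy as $F+t_j\otimes W$ with $F\in\G(V_{j-1})$ and $W\subseteq V_{j-1}$, and apply the claim with $W_1=W$ and $W_2=\emptyset$. We find that $F+u\otimes W$ is a monochromatic difference of $c_{j-1}$. This is a copy of the same graph. The vertex that was mapped to $t_j$, if there was one, is now mapped to the unused integer $u$.

Suppose that $j=i$, and let $\psi:V(H')\to V_i$ be the current injection. The current copy is
$$
\psi(H_0)+t_i\otimes\bigl(\psi(N_1)+\psi(N_2)\bigr).
$$
By the claim, $\psi(H_0)+u\otimes\psi(N_1)+v\otimes\psi(N_2)$ is a monochromatic difference of $c_{i-1}$ for two distinct unused integers $u,v$. This is a copy of $H$, with $x\mapsto u$ and $x'\mapsto v$.

After the last step, a copy of $H$ is a monochromatic difference of $c_0$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:absorb} and~\ref{lem:split}}\label{sec:cancelproofs}

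In both proofs we first hold $u$ fixed and treat the variable $v$ by rules (b) and (c) of Lemma~\ref{lem:rules}. We then insert the terms that depend only on $u$ by rule (a), and pass to the limit in $u$ by rule (d).

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By (c) we have $\langle s'\rangle\arr{s''-s'}\langle s''\rangle$. Multiplying on the left by $\langle s'\rangle^{-1}$ gives
$$
q\arr{s''-s'}\langle s'\rangle^{-1}\langle s''\rangle .
$$
For each $u$, rule (a) with $h=s(u)$ and $h'=s'(u)$ turns this into
$$
s(u)\,q\ \arr{D(u,\cdot)}\ s'(u)\,\langle s'\rangle^{-1}\langle s''\rangle .
$$
Apply (d), and multiply on the left by $q$. By~\eqref{eq:pullout}, the result is
$$
\langle s\rangle\, q\ \arr{D}\ \langle s'\rangle\langle s'\rangle^{-1}\langle s''\rangle .
$$
The two sides are $\langle s\rangle$ and $\langle s''\rangle$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
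Define
$$
\theta:=q\,\Bigl(\lim_u\,\langle -f(u,\cdot)\rangle^{-1}\Bigr)\,q\ \in\ \Q .
$$
For any $s,s':\N\to\Gamma$, multiply the relation in (c) on the left by $\langle s'\rangle^{-1}$ and on the right by $\langle s\rangle^{-1}$. By (b), this gives
\begin{equation}\label{eq:inverse}
\langle s'\rangle^{-1}\arr{s'-s}\langle s\rangle^{-1}.
\end{equation}
Let $w:\N\to\Gamma$, and fix $u$. Taking $s'=-w$ and $s=-f(u,\cdot)$ in~\eqref{eq:inverse}, we get
$$
\langle -w\rangle^{-1}\ \arr{f(u,\cdot)-w}\ \langle -f(u,\cdot)\rangle^{-1}.
$$
Rule (a) with $h=-w(u)$ and $h'=0$ adds the constant $w(u)$ to the difference, so
\begin{equation}\label{eq:separated}
(-w(u))\,\langle -w\rangle^{-1}\ \arr{D_w(u,\cdot)}\ \langle -f(u,\cdot)\rangle^{-1}.
\end{equation}
The left endpoint in~\eqref{eq:separated} does not involve $f$, and the right endpoint does not involve $w$. Apply (d), and multiply by $q$ on the left and on the right. The right endpoint becomes $\theta$. By~\eqref{eq:pullout}, the left endpoint becomes $\langle -w\rangle\langle -w\rangle^{-1}q=q$. Hence $q\arr{D_w}\theta$.
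\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We begin with Theorem~\ref{thm:main}, whose statement we repeat.

\restate{Theorem~\ref{thm:main}}{Let $\Gamma$ be an Abelian group, let $f:\N^2\to\Gamma$ and $g:\N^3\to\Gamma$, and let $c:\Gamma\to[r]$. Then there are $z\in\Gamma$ and $a<b<u<v$ in $\N$ such that
$$
c\bigl(z+f(a,b)\bigr)=c\bigl(z+f(u,v)+g(a,b,u)-g(a,b,v)\bigr).
$$}

Let $\theta\in\Q$ be given by Lemma~\ref{lem:absorb} for $f$, and let $i:=c(\theta)$. We show that both sides can be made equal to $i$. The lemma is used twice, first to choose $a,b$ and then to choose $u,v$.

\begin{claim}\label{claim:ab}
There are $h\in\Gamma$ and $a<b$ such that
$$
c(h\theta)=i\qquad\text{and}\qquad c\bigl((h+f(a,b))\,q\bigr)=i.
$$
\end{claim}

\begin{proof}
By Theorem~\ref{thm:semigroup}(i), the set
$$
O:=\{(y,y'): c(y\theta)=i,\ c(y'q)=i\}
$$
is open. It contains $(q,\theta)$, because $q\theta=\theta q=\theta$. Lemma~\ref{lem:absorb} with $w=0$ gives $q\arr{f}\theta$. Hence $O$ contains a pair $(h,h+f(a,b))$ with $h\in\Gamma$ and $a<b$.
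\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $h,a,b$ as in Claim~\ref{claim:ab}. By Theorem~\ref{thm:semigroup}(ii), the set
$$
O':=\bigl\{(y,y'): c\bigl((h+f(a,b))\,y\bigr)=i,\ c(hy')=i\bigr\}
$$
is open, and the claim says that it contains $(q,\theta)$. Apply Lemma~\ref{lem:absorb} with $w=g(a,b,\cdot)$. Since $(q,\theta)\in R_b(D_w)$, there are $h'\in\Gamma$ and $b<u<v$ with $(h',h'+D_w(u,v))\in O'$. For $z:=h+h'$, this reads
$$
c\bigl(z+f(a,b)\bigr)=i=c\bigl(z+f(u,v)+g(a,b,u)-g(a,b,v)\bigr),
$$
which is the assertion of the theorem.
\end{proof}

We now return to graphs. A graph that cannot be folded is complete, so it remains to treat cliques.

\begin{claim}\label{claim:clique}
If $K_\ell$ has an even number of edges, then it is recurrent.
\end{claim}

\begin{proof}
First let $\ell=4$. Apply Theorem~\ref{thm:main} with $\Gamma=\G(\N)$, with $f(a,b)=a\otimes\{b\}$, and with $g(a,b,u)=u\otimes\{a,b\}$. Signs play no role in $\G(\N)$. The resulting monochromatic difference consists of the edges $ab,uv,ua,ub,va,vb$, which form a copy of $K_4$.

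In general, $\binom{\ell}{2}$ is even exactly when $\ell=4k+\eps$ with $\eps\in\{0,1\}$. If $k=0$ there are no edges, so assume that $k\ge1$. Choose pairwise disjoint sets $C_0,C_1,C_2,\ldots\subseteq\N$ with $|C_0|=\eps$ and $|C_j|=k$ for $j\ge1$. Let $\Phi:\G(\N)\to\G(\N)$ be the linear map that sends the edge $\{j,j'\}$ to the complete graph on $C_0\cup C_j\cup C_{j'}$.

Let $K$ be the complete graph on a four-element set $S\subseteq\N$, so that $\Phi(K)$ is a sum of six complete graphs. For $j\in S$, a pair inside $C_j$ or between $C_0$ and $C_j$ occurs in three of them. For distinct $j,j'\in S$, a pair between $C_j$ and $C_{j'}$ occurs in one of them. There is no pair inside $C_0$. Hence $\Phi(K)$ is the complete graph on $C_0\cup\bigcup_{j\in S}C_j$, a copy of $K_\ell$.

Given an $r$-coloring $c$ of $\G(\N)$, apply the case $\ell=4$ to $c\circ\Phi$. We obtain $G$ and a copy $K$ of $K_4$ with $c(\Phi(G))=c(\Phi(G)+\Phi(K))$.
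\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
If $H$ has an odd number of edges, then the coloring by the parity of the number of edges shows that $H$ is not recurrent. For graphs with an even number of edges we use induction on the number of vertices. If $H$ is complete, then it is recurrent by Claim~\ref{claim:clique}. Otherwise it has two distinct non-adjacent vertices. The fold at these vertices has fewer vertices and an even number of edges, so it is recurrent by induction. By Proposition~\ref{prop:unfold}, so is $H$. The assertion about $\chi_H(n)$ follows from Observation~\ref{obs:compact}.
\end{proof}

\section{Summary and open problems}\label{sec:summary}

We have shown that the graphs on $n$ vertices can be covered by a bounded number of $H$-codes if and only if $H$ has an odd number of edges. Since the proof uses ultrafilters and compactness, it gives no explicit rate at which $\chi_H(n)$ grows.

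We have not proved that $d_H(n)\to0$, and Alon's density question remains open, even for $K_4$. There is no general principle that would derive it from Theorem~\ref{thm:graphs}: K\v{r}\'{\i}\v{z}~\cite{Kriz} constructed a Cayley graph on the integers that has infinite chromatic number and an independent set of positive density. Our result shows that a counterexample to the density statement would have to be of this kind. In particular it cannot be obtained from~\eqref{eq:dchi}.

Alon~\cite{Alon} also suggests the corresponding problem for hypergraphs. Our argument leaves open the case of the complete $3$-uniform hypergraph on $a,b,u,v$. The triples $abu$ and $abv$ fit the term $g(a,b,u)-g(a,b,v)$ of Theorem~\ref{thm:main}, but the triples $auv$ and $buv$ would make $f(u,v)$ depend on $a$ and $b$. We expect that parity is nevertheless the only obstruction.

\begin{conjecture}
Let $H$ be a $k$-uniform hypergraph with an even number of edges. For every $r$ there is an $n$ such that, in every $r$-coloring of the $k$-uniform hypergraphs on $[n]$, some two hypergraphs of the same color have a copy of $H$ as their symmetric difference.
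\end{conjecture}

\end{document}
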